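# A Nearly Quadratic Algorithm for the Shortest Watchman Route in a Simple Polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *watchman route* of a simple polygon with $n$ vertices is a closed curve in the polygon from which every point of the polygon is visible. The fastest published algorithms find a shortest one in $O(n^3)$ time when a boundary point of the route is prescribed, and in $O(n^4)$ time otherwise. We solve the first problem exactly in $O(n^2\log^3 n)$ time and the second in $O(n^2\log^6 n)$ expected time. The latter bound also holds for the traveling salesman problem on $n$ lines in the plane. Our algorithm stores information at only $O(1)$ points of each cut and leaves the other crossings between cuts symbolic.

## 1 Introduction

A *watchman route* of a simple polygon $P$ with $n$ vertices is a closed curve in $P$ such that every point of $P$ is visible from some point of the curve. The *fixed* problem asks for a shortest route through a given boundary point, and the *floating* problem asks for a shortest route overall. A route must reach $O(n)$ sub-polygons, each bounded by a chord called a *cut*. The cuts may cross, and the difficulty is to decide at which of them the route reflects.

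Chin and Ntafos [7] were the first to treat the fixed problem in simple polygons. Tan and Hirata [18] announced an $O(n^2)$ bound, but Hammar and Nilsson [12] showed that these early algorithms can take exponential time. The accepted repair, by Tan, Hirata and Inagaki [19], takes $O(n^4)$ time. Whether nearly quadratic time is attainable has remained open since then.

Carlsson, Jonsson and Nilsson [5] solved the floating problem in $O(n^6)$ time. Tan [17] obtained $O(n^5)$ by reducing it to $O(n)$ fixed instances.

Dror, Efrat, Lubiw and Mitchell [8] treated the problem as touring a sequence of polygons. They achieved $O(n^3\log n)$ time for the fixed problem, and hence $O(n^4\log n)$ for the floating one. Tan and Jiang [20] removed the logarithm, and theirs are the bounds quoted in recent work [3].

Two issues account for these running times. First, the maps of Dror et al. can have a vertex at each of quadratically many crossings of cuts, and each vertex is evaluated by tracing a path back through the earlier cuts. Second, the floating problem multiplies the cost by $n$.

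### 1.1 Our contribution

We solve the fixed problem in $O(n^2\log^3 n)$ time and the floating problem in $O(n^2\log^6 n)$ expected time. The algorithms are exact on a real RAM with square roots. We do not know whether quadratic time is necessary.

The guiding idea is taken from Liu's construction of geodesic Voronoi diagrams [15]. Liu attaches wavelets to cells rather than subcells, keeps the many breakpoints symbolic until a search needs them, and so pays for an expensive primitive only $O(1)$ times per site. Here the cuts take the role of the sites, and the expensive primitive is tracing a path.

First, we group the points of a cut by the side from which the optimal path arrives. This gives $O(1)$ wavelets per cut, although a wavelet may contain many crossings. The wavelets of a cut are found with $O(\log n)$ traces.

Second, we show that a trace never has to evaluate a crossing inside a wavelet. The branch to take there follows from local geometry.

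Finally, we reduce the floating problem to $O(\log^3 n)$ shortest path computations. We pick a random crossing, approximate the optimum to a precision finer than its distance from that crossing, and discard all crossings that are farther away.

The recursion over cuts and the distinction between reflecting and passing come from Dror et al. [8]. The space in Section 2.3 follows a construction of Burago, Ferleger and Kononenko for billiards [4]. Lemma 3 is Birkhoff's classical midpoint shortening, and we use Megiddo's parametric search [16].

Section 2 reduces the problem to visiting pockets in order, and Section 3 outlines the algorithm. Sections 4 and 5 develop wavefronts and their operations, which Section 6 uses to construct the routes.

## 2 Preliminary

### 2.1 Geodesics and pockets

Let $d$ be the geodesic distance in the closed polygon $P$. The space $(P,d)$ is CAT(0). In a CAT(0) space, geodesics are unique, locally shortest paths are geodesics, $d$ is jointly convex, and the distance to a convex set is convex [2, Chapters II.1–2]. Convexity in $P$ is always meant along geodesics.

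A *chord* is a segment with its endpoints on $\partial P$ and all other points in $\operatorname{int}P$. It cuts $P$ into two closed convex sub-polygons, called *pockets*. Two distinct chords with a common interior point cross there.

Let $c$ be a chord and $y\in\operatorname{int}P\setminus c$. We use the following properties of funnels [14, 11]. As $z$ moves along $c$, the last direction of the geodesic from $z$ to $y$ rotates monotonically. It sweeps a closed cone $K_c(y)$ of angle less than $\pi$. A direction $r$ is interior to $K_c(y)$ if and only if the ray from $y$ in direction $-r$ reaches $c$ before touching $\partial P$. In that case $r$ comes from exactly one $z$.

A *distance map* of a set $C$ subdivides $P$ into $O(n)$ triangles. On each triangle, $d(\cdot,C)$ is zero, or a constant plus the Euclidean distance to a point or a line. For a point $C$, the map takes $O(n\log n)$ time to build [11], and locating a point in it takes $O(\log n)$ linear tests [10].

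The same bounds hold for a geodesic $C$, and hence for a pocket. Cut $P$ along $C$ and along the perpendiculars at the ends of each edge of $C$. These do not cross, because nearest points on $C$ are unique. Each part is then served by one vertex or one edge of $C$, and an edge acts as a point source at infinity.

### 2.2 Watchman routes

For each reflex vertex and each edge incident to it, extend the edge beyond the vertex to a chord, and take the pocket containing the edge. We assume that no three vertices of $P$ are collinear. This is used only in the next lemma.

**Lemma 1** ([7, 5]). *A closed curve in $P$ is a watchman route if and only if it meets all these pockets.*

From now on we are given any $O(n)$ pockets, and we seek a shortest closed curve meeting them all. In the fixed problem the curve must contain a given point $s\in\partial P$, and we drop the pockets containing $s$. We also drop duplicates and every pocket that contains another. If no pocket remains, the problem is trivial.

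Let the remaining pockets be $P_1,\dots,P_k$. The pocket $P_i$ is bounded by its *cut* $c_i=a_ib_i$ and by the counterclockwise arc of $\partial P$ from $a_i$ to $b_i$. No arc contains another. We number the pockets counterclockwise by $a_i$, starting from $s$ in the fixed problem.

The following ordering property is standard [7, 5, 8]. We prove the form that we need.

**Lemma 2.** *In both problems, some optimal curve visits points $p_1\in P_1,\dots,p_k\in P_k$ in this cyclic order. In the fixed problem it visits $s$ between $p_k$ and $p_1$.*

*Proof.* Take a feasible curve of length $L$, and choose one of its points in each pocket. Let $G$ be the geodesic convex hull of these points, together with $s$ in the fixed problem. The boundary of $G$ is traced by a closed curve of length at most $L$ [21]. The closed $\varepsilon$-neighborhood $G_\varepsilon$ of $G$ is a convex topological disk, and its boundary points are within $\varepsilon$ of that curve.

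Set aside the pockets containing $G_\varepsilon$, since any point of $\partial G_\varepsilon$ serves them. Every other cut $c_i$ crosses $G_\varepsilon$ in a segment $u_iv_i$, with $u_i$ nearer to $a_i$. The counterclockwise arc of $\partial G_\varepsilon$ from $u_i$ to $v_i$ lies in $P_i$.

Unroll the possibly pinched annulus between $\partial G_\varepsilon$ and $\partial P$, so that indices range over $\mathbb Z$. We claim that $u_i\le v_j$ for $i<j$. Otherwise $a_i<a_j<b_j$ and $u_j<v_j<u_i$, so the segment $a_iu_i$ meets both $a_ju_j$ and $b_jv_j$. It then contains $u_jv_j$, although it meets $G_\varepsilon$ only in $u_i$.

The point $s$ can be treated as a pocket with $a=b=u=v=s$. The claim persists, because no cut contains $s$.

Hence the points $p_j=\max_{i\le j}u_i$ lie in their pockets and in cyclic order on $\partial G_\varepsilon$. For any four of them, the two diagonal geodesics stay in the disk and therefore meet. The diagonals are thus together at least as long as either pair of opposite sides. Under this condition the cyclic order is a shortest tour of the points [13], so its length is at most $L+2(k+1)\varepsilon$. Let $\varepsilon\to0$ and use compactness. ∎

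A sequence of pockets is *cyclic* if it is a contiguous part of a periodic sequence whose period is $P_1,\dots,P_k$ followed by at most two arbitrary pockets.

### 2.3 The unfolded space

This subsection is needed only for the floating problem. If the pockets have a common point, that point is optimal. We detect this in $O(n^2)$ time by intersecting each cut with all pockets, and we assume that it does not happen.

For a periodic sequence $(P_i)_{i\in\mathbb Z}$ as above, take copies $P\times\{i\}$ and identify $(x,i-1)$ with $(x,i)$ for all $x\in P_i$. Call the result $X$. The gluing is locally finite. Gluing CAT(0) spaces along a complete convex subset gives a CAT(0) space [2, II.11.1], so $X$ is CAT(0). For $i\le j$, the geodesic from $(x,i)$ to $(y,j)$ is the lift of a shortest path from $x$ to $y$ that visits $P_{i+1},\dots,P_j$ in order.

Let $T$ be the shift by one period, and let $g\in\{T,T^2\}$. The *displacement* $D(p)=d(p,gp)$ is convex and attains a positive minimum. A point attaining it is called *minimal*.

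Let $\Gamma_p$ be the concatenation of the geodesics $[g^ip,g^{i+1}p]$ for $i\in\mathbb Z$. It meets every copy of $P$, and all its points have displacement at most $D(p)$. The point $p$ is minimal if and only if $\Gamma_p$ is a geodesic line [2, II.6.8], which is then called an *axis*.

**Lemma 3.** *Let $\bar p$ be the midpoint of $[p,gp]$. Then $D(\bar p)\le D(p)$, with equality if and only if $p$ is minimal.*

*Proof.* The part of $\Gamma_p$ from $\bar p$ to $g\bar p$ has length $D(p)$. It is a geodesic exactly when $\Gamma_p$ is locally shortest at $gp$, that is, when $\Gamma_p$ is a geodesic line. ∎

## 3 Overview of the algorithm

The algorithm has three layers.

1. Compute a shortest path between two given points that visits a cyclic sequence of $O(n)$ pockets, in $O(n^2\log^3n)$ time. This solves the fixed problem. (Section 6.1)
2. Find the best starting point on a given chord, with $O(\log^2 n)$ expected calls to the first layer. (Section 6.2)
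3. Find the best starting point in $P$, with $O(\log n)$ calls to the second layer. (Section 6.3)

Together with Lemmas 1 and 2, these layers give our main result.

**Theorem 4.** *Given a simple polygon with at most $n$ vertices and $O(n)$ pockets, a shortest closed curve meeting all pockets can be computed in $O(n^2\log^6n)$ expected time. If the curve must contain a given boundary point, $O(n^2\log^3n)$ deterministic time suffices. In particular, these bounds hold for the floating and the fixed watchman route problem, respectively.*

The traveling salesman problem for lines has so far been solved through watchman routes [9], and it inherits the improvement.

**Corollary 5.** *A shortest closed curve meeting $n$ lines in the plane can be computed in $O(n^2\log^6n)$ expected time.*

*Proof.* The case in which all lines are parallel is trivial. Otherwise let two lines cross at a point $o$ with angle $\varphi$, and let $L$ be the length of any feasible curve. Every optimal curve lies within distance $2L/\sin\varphi$ of $o$. Let $P$ be a square with this disk in its interior. A closed curve in $P$ meets a line exactly when it meets both pockets of that line. ∎

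## 4 Wavefront structure

Fix a source $s\in P$ and a cyclic sequence of $m=O(n)$ pockets, renumbered $P_1,\dots,P_m$, with cuts $c_1,\dots,c_m$. We build distance maps for $s$ and for the endpoints of all cuts, and point location structures for the pockets. This takes $O(n^2\log n)$ time.

### 4.1 Arrival directions

Define
$$f_0(x)=d(s,x),\qquad f_i(x)=\min_{z\in P_i}\big(f_{i-1}(z)+d(z,x)\big).$$
Thus $f_i(x)$ is the length of a shortest path from $s$ to $x$ that visits $P_1,\dots,P_i$ in order. By induction, $f_i$ is convex and 1-Lipschitz. We have $f_i\ge f_{i-1}$, with equality on $P_i$. For $x\notin P_i$, the minimum is attained on $c_i$.

Near $x\in\operatorname{int}P$, the function $f_i$ is convex in the ordinary sense. Its subgradients have norm at most 1, and limits of subgradients are subgradients. The norm bound has two consequences.

* **(S1)** If $f_i$ grows at unit rate along a segment with direction $e$ that ends at $x$, then $e$ is the only subgradient at $x$.
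* **(S2)** If a unit vector $e$ is a subgradient at $x$, then $f_i$ grows at unit rate along the segment leaving $x$ in direction $e$.

The *label* of $x\in\operatorname{int}P$ at stage $i$ is the largest $h\le i$ with $x\notin P_h$, or $0$ if there is none. The *arrival direction* $e_i(x)$ is the last direction of the geodesic to $x$ from a point $z\in c_h$ that attains $f_h(x)$. For $h=0$ we take $z=s$, and if moreover $x=s$ we set $e_i(x)=0$.

Except in this last case, (S1) shows that $e_i(x)$ is the gradient of $f_h$ at $x$. Since $f_i\ge f_h$ with equality at $x$, the vector $e_i(x)$ is always a subgradient of $f_i$. By definition, $e_i(x)=e_{i-1}(x)$ for $x\in P_i$.

### 4.2 Wavelets and symbolic breakpoints

Draw $c_j$ horizontally, and label its interior points at stage $j-1$. The points with label at most $h$ form an interval, because they are the points of $c_j$ in $P_{h+1}\cap\dots\cap P_{j-1}$. Hence the labels first decrease and then increase from left to right.

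A *piece* is a maximal open interval of constant label. If a piece of label $0$ contains $s$, we split it there. The points between consecutive pieces are *breakpoints*.

**Lemma 6.** *On each piece, $e_{j-1}$ has one of four types throughout: strictly upward, strictly downward, horizontal to the left, or horizontal to the right. The leftward pieces form a prefix of $c_j$, and the rightward pieces form a suffix.*

*Proof.* On a piece with label $h$, the function $e_{j-1}=\nabla f_h$ is continuous. Suppose that it points horizontally to the right at $y$. By (S2) and (S1), it does so everywhere to the right of $y$.

The last segment of the geodesic to $y$ starts at a polygon vertex, at a point of $c_h$, or at $s$ when $h=0$. This starting point is not in the piece. By (S1), the direction is therefore also rightward on the part of the piece to the left of $y$. The leftward case is symmetric, and continuity gives the rest. ∎

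We call a horizontal piece *grazing*. Any other piece is *reflecting* if $e_{j-1}$ points into $P_j$, and *passing* if it points out of $P_j$.

A *wavelet* is a maximal run of pieces of the same type, including the breakpoints between them. A breakpoint between two wavelets is a *switch point*. For $c_j$ we store only the wavelets, their types, and $e_{j-1}$ at the switch points. All other breakpoints remain symbolic.

Let $q$ be a breakpoint between two non-grazing pieces, and let $h$ be the larger of their labels. Then $c_h$ crosses $c_j$ at $q$. We say that $q$ *leans left* if the upper half of $c_h$ is vertical or tilts to the left. Otherwise $q$ *leans right*.

**Lemma 7.** *From left to right, the type cannot change from upward to downward at a breakpoint that leans left. It cannot change from downward to upward at one that leans right.*

*Proof.* The second statement follows from the first by reflection in $c_j$. Suppose that the first fails at $q$. After a half-turn if necessary, the right piece has the larger label $h$. Let $(-\sigma,\sqrt{1-\sigma^2})$, with $0\le\sigma<1$, be the direction of the upper half of $c_h$.

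On the left piece $e_{j-1}=e_h$. Taking a limit, $f_h$ has a subgradient at $q$ with nonnegative vertical component. Every $z$ on the upper half of $c_h$ therefore satisfies $f_h(z)\ge f_h(q)-\sigma|zq|$.

Take $y$ in the right piece, and let $z\in c_h$ attain $f_h(y)$. The geodesic from $z$ arrives at $y$ from above. The lower pocket of $c_j$ is convex, so $z$ lies strictly on the upper half of $c_h$. Hence $d(z,y)>\sigma|zq|+|qy|$, and
$$f_h(y)=f_h(z)+d(z,y)>f_h(q)+|qy|.$$
This contradicts the Lipschitz bound. ∎

**Lemma 8.** *The lean changes $O(1)$ times along $c_j$. Consequently, $c_j$ has $O(1)$ wavelets.*

*Proof.* Let $a$ and $b$ be the left and right ends of $c_j$. We consider the part where the labels increase, the other part being symmetric.

The cuts that define the leans appear in order of increasing index. A label is the last occurrence of its pocket before stage $j$, so these indices lie within one period. Ignoring the two arbitrary pockets of the period affects the count by $O(1)$.

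The arcs of the remaining pockets contain $a$ in their interiors, avoid $b$, and are not nested. Cut $\partial P$ open at $b$ and sort the arcs by their starting points. Any two satisfy $a_h<a_{h'}<a<b_h<b_{h'}$. Thus each later directed cut crosses each earlier one from right to left. All these cuts cross $c_j$ in the same direction, so their angles with $c_j$ are monotone in the sorted order.

The order by index is a cyclic shift of the sorted order, which proves the first claim. By Lemma 7, the type changes at most once within a run of equal lean. Lemma 6 adds at most two grazing wavelets. ∎

### 4.3 Wavefronts

Our basic query gives a closed segment $w\subseteq c_j$ and a point $u$ of the plane that is not on the line of $c_j$. It asks for the minimizer $\theta^*$ of the strictly convex function
$$\theta\mapsto f_{j-1}(\theta)+|\theta u|,\qquad \theta\in w.$$
We identify $c_j$ with a real interval. To answer the query, we follow the rays from $u$ through $w$ backward through the stages.

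A *wavefront at stage $i$* consists of an open interval $J$ whose closure contains $\theta^*$, an *apex* $u$, and a polygonal *chain* $y(\theta)\in\operatorname{int}P$ for $\theta\in J$. It has the following shape.

* The ray from the apex through $y(\theta)$, called *ray $\theta$*, is the image of the original ray through $\theta$ under one stored isometry.
* Each edge of the chain lies on a cut whose line avoids $u$.
* The part of the wedge of rays that lies beyond the chain is a convex region of the plane.

The chain is kept in a balanced search tree. Let $r=r(\theta)$ be the unit vector from $y=y(\theta)$ toward $u$. Let $t=t(\theta)$ be the unit tangent of the chain in the direction of increasing $\theta$. We write *almost all* for all but finitely many, and maintain the following invariant.

> **(W)** For almost all $\theta\in J$, the vectors $e_i(y)$ and $r$ point strictly to the same side of the edge containing $y$, and $\langle e_i(y)-r,\,t\rangle$ has the sign of $\theta-\theta^*$.

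Given the first condition, the inner product is positive exactly when $e_i(y)$ lies strictly between $r$ and $t$.

To *compare* $\theta$ means to establish $\theta^*\le\theta$ or $\theta^*\ge\theta$ and to shrink $J$ accordingly. It suffices to know the sign in (W) just to one side of $\theta$. If $J$ ever becomes empty, its two ends coincide with $\theta^*$ and the query is finished.

For $i\ge1$, ray $\theta$ is *inside* if $y\in P_i$, and *outside* otherwise. An outside ray is a *hit* if $r$ is interior to $K_{c_i}(y)$, and a *miss* otherwise. A hit, continued beyond $y$, reaches a point $z(\theta)$ of $c_i$. At stage $0$ every ray is a miss.

## 5 Wavefront operations

There are five operations. Each assumes that the wavelets of the cuts up to its stage are stored.

* **Initiate** creates the wavefront of a basic query in $O(1)$ time.
* **Trim** removes all misses in $O(\log^2n)$ time.
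* **Extend** moves a trimmed wavefront from stage $i$ to stage $i-1$ in $O(\log n)$ time.
* **Aim** answers a basic query in $O(n\log^2n)$ time.
* **Arrive** computes $e_i(x)$ in $O(n\log^2n)$ time.

### 5.1 Initiate operation

Start with $J$ equal to the interior of $w$. At a switch point we know a subgradient of the objective, so we can compare that point. After $O(1)$ comparisons, $J$ lies in one wavelet.

If the wavelet is grazing, $f_{j-1}$ has slope $\pm1$ on $J$. The objective is then monotone, and $\theta^*$ is the appropriate end of $J$.

Otherwise reflect $u$ in the line of $c_j$ if necessary, so that it lies on the side to which $e_{j-1}$ points. This does not change the objective. Put $y(\theta)=\theta$. Then $\langle e_{j-1}(y)-r,t\rangle$ is a subgradient of the objective, so (W) holds at stage $j-1$.

### 5.2 Trim operation

**Lemma 9.** *We can classify an outside ray, and for almost all misses find the sign of $\theta-\theta^*$, with $O(\log n)$ tests. Along a fixed edge of the chain, these tests are linear in $y$.*

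*Proof.* Let $K=K_{c_i}(y)$. At stage $0$, let $K$ be the single direction $e_0(y)$. In both cases $e_i(y)\in K$. Two point locations give the bounding directions $y-v_1$ and $y-v_2$ of $K$, and orientation tests classify the ray.

There are finitely many possible points $v_1,v_2$, and each is collinear with $y$ and $u$ in the required order for at most one ray. Hence $r\notin K$ for almost all misses.

Let $H$ be the open half-plane of directions that point to the same side of the edge as $r$. By (W), the convex cone $K\cap H$ contains $e_i(y)$. It does not contain $r$, so it lies on one side of $r$. It also contains a bounding direction of $K$. Testing that direction against $r$ gives the sign in (W). ∎

**Lemma 10.** *The hits form an open interval. Let $t'$ be the unit tangent of $c_i$ in the direction of increasing $\theta$. For almost all hits, $\langle e_{i-1}(z)-r,\,t'\rangle$ has the sign of $\theta-\theta^*$, where $z=z(\theta)$.*

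*Proof.* Being a hit is an open condition. Let $\theta_1<\theta_2$ be hits. The chain between them lies in the triangle $u\,y(\theta_1)\,y(\theta_2)$. It therefore avoids the line of $c_i$ and stays outside $P_i$. This part of the chain, the two segments $y(\theta_l)z(\theta_l)$, and a part of $c_i$ form a simple closed curve in $\operatorname{int}P$. Since $P$ is simple, the enclosed region lies in $\operatorname{int}P$. All rays between $\theta_1$ and $\theta_2$ are thus hits.

The stated inner product is a subgradient at $z$ of the convex function $f_{i-1}+d(\cdot,y)$ on $c_i$. If it is zero, then $z$ is a minimizer and $e_i(y)=r$. If it is positive, every minimizer precedes $z$. By the funnel property, $e_i(y)$ is then rotated from $r$ toward the side of increasing $\theta$, so $\langle e_i(y)-r,t\rangle>0$. The negative case is symmetric. Now apply (W). ∎

To trim, intersect the chain with the line of $c_i$ by binary search, and locate one point of each resulting part. This gives the $O(1)$ maximal open intervals of outside rays. At stage $0$ we use the single interval $J$.

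For each such interval $C$, search for $\theta^*$ in two levels. The first level is a binary search over the chain vertices in $C$. The second level simulates the tests of Lemma 9 on the remaining edge, comparing the critical value of each test. A comparison runs Lemma 9 just to one side of the value, with ties broken by the tangent of the chain. The search stops early if it meets a hit.

If the search runs to completion, all tests have constant outcomes on $C\cap J$. Either these rays are hits, or they are misses with a common sign. In the latter case we shrink $J$ so that it avoids $C$.

If a hit is found, two more searches of the same kind find the ends of the interval of hits. They are guided by whether the tested ray is a hit, which is valid by Lemma 10. The rest of $C$ consists of at most two intervals of misses, and we remove them as above.

Afterwards every ray of $J$ is inside or a hit. There are $O(1)$ searches, each with $O(\log n)$ comparisons, so the operation takes $O(\log^2n)$ time.

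### 5.3 Extend operation

The chain may cross $c_i$ at a symbolic breakpoint, where no arrival direction has been stored. The second case of the next lemma shows that none is needed.

**Lemma 11.** *Suppose that $\theta_0\in J$ separates an interval of inside rays from an interval of hits on a reflecting wavelet. Then $\theta_0$ can be compared in $O(1)$ time.*

*Proof.* The point $q=y(\theta_0)$ lies on $c_i$. It is either a switch point or an interior point of the reflecting wavelet.

*Case 1: $q$ is a switch point.* We know the subgradient $e=e_{i-1}(q)=e_i(q)$ of $f_i$. Let $t^-$ and $t^+$ be the tangents of the chain before and after $q$. The function $f_i+|\cdot\,u|$ is strictly convex along each edge. By (W), the inequality $\langle e-r,t^+\rangle\ge0$ therefore implies $\theta^*\le\theta_0$. Likewise, $\langle e-r,t^-\rangle\le0$ implies $\theta^*\ge\theta_0$.

One of these inequalities holds. This is clear if $t^-=t^+$. Otherwise, convexity of the region beyond the chain gives $r=\alpha t^--\beta t^+$ with $\alpha,\beta>0$. If both failed, then $\langle e-r,r\rangle>0$, contradicting $|e|\le1$.

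*Case 2: $q$ is interior to the wavelet.* Assume by symmetry that the inside rays precede $\theta_0$. We claim that $\theta^*\ge\theta_0$.

Let $\nu$ be the normal of $c_i$ pointing out of $P_i$, and let $t$ be the tangent of the chain before $q$. Since there are hits, $\langle r,\nu\rangle$ is bounded below by a positive number near $\theta_0$. Since $y=q-\varepsilon t$ lies in $P_i$ for small $\varepsilon>0$, we have $\langle t,\nu\rangle\ge0$.

Suppose that $\theta^*<\theta_0$. By (W), for almost all small $\varepsilon$, the vector $e=e_i(y)=e_{i-1}(y)$ has the form $\alpha r+\beta t$ with $\alpha,\beta>0$ and $\alpha+\beta\ge1$. In particular, $\langle e,\nu\rangle>0$.

If $\langle t,\nu\rangle=0$, these points $y$ lie in the reflecting wavelet, which is a contradiction. Otherwise $\langle e,\nu\rangle$ is bounded away from zero. The segment from $y$ in direction $e$ then meets $c_i$ at a point $q'$ within $O(\varepsilon)$ of $q$. By (S2) and (S1), $e$ is the only subgradient of $f_{i-1}$ at $q'$. Hence $e_{i-1}$ points out of $P_i$ at all points near $q'$. This again contradicts the type of the wavelet. ∎

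The operation first compares the rays that hit switch points of $c_i$. This is possible by Lemma 10, because $f_{i-1}+|\cdot\,u|$ is strictly convex on $c_i$ and we know a subgradient of it at each switch point. All remaining hits then reach a single wavelet.

* **Grazing.** Here $e_{i-1}=\pm t'$, so Lemma 10 gives all hits the same known sign. Shrink $J$ to exclude them.
* **Reflecting.** Apply Lemma 11 to each end of the interval of hits that lies in $J$. Afterwards either no hit remains or every ray is a hit. In the latter case, replace the chain by the segment $z(J)$ and reflect $u$ in the line of $c_i$.
* **Passing.** Replace $y(\theta)$ by $z(\theta)$ for every hit.

We check the shape of the chain in the passing case. By convexity, the rays whose chain point lies strictly on the same side of the line of $c_i$ as $u$ form an interval. This interval contains the hits. At any end of the hits within $J$ the chain meets $c_i$, so the two intervals coincide. The region beyond the chain is therefore just intersected with a half-plane, and it stays convex.

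It remains to check (W) at stage $i-1$. An inside ray keeps it, since $e_{i-1}(y)=e_i(y)$. For a hit, $r$ points out of $P_i$. Reflecting $u$ reverses this and preserves $\langle r,t'\rangle$. In both the passing and the reflecting case, the new $r$ thus points to the same side of $c_i$ as $e_{i-1}(z)$, and Lemma 10 gives the sign.

The update takes $O(1)$ tree operations and $O(\log n)$ time.

### 5.4 Aim and Arrive operations

Aim performs Initiate, then Trim and Extend at stages $j-1,\dots,1$, and finally Trim at stage $0$. The last step empties $J$ and so determines $\theta^*$. The total time is $O(n\log^2n)$.

Arrive first finds the label $h$ of $x$. If $h=0$, or if $K_{c_h}(x)$ is a single direction, the distance maps give the answer.

Otherwise let $w$ be the part of $c_h$ between the two rays from $x$ opposite to the bounding directions of $K_{c_h}(x)$. On $w$ we have $d(z,x)=|zx|$. Run Aim on $w$ with apex $x$, and return the direction from the resulting point $z$ to $x$.

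If $z$ does not minimize $f_{h-1}+d(\cdot,x)$ on all of $c_h$, then by convexity $z$ is an end of $w$ and the minimizers lie beyond it. Their geodesics reach $x$ in the same direction as the one from $z$, so the answer is still correct.

## 6 Route construction

### 6.1 Construction of a fixed route

**Lemma 12.** *The wavelets of all cuts can be built in $O(n^2\log^3n)$ time.*

*Proof.* Process $j=1,\dots,m$ in order. Clipping $c_j$ by $P_{j-1},P_{j-2},\dots,P_1$ gives its pieces and leans in $O(n\log n)$ time. One Arrive operation at stage $j-1$ gives the type of a piece.

By Lemma 6, two binary searches find the grazing pieces. By Lemmas 7 and 8, the other switch points are found by one binary search in each of the $O(1)$ runs of equal lean. Finally we evaluate $e_{j-1}$ at the switch points. Each cut thus needs $O(\log n)$ Arrive operations. ∎

**Theorem 13.** *A shortest path between two given points of $P$ that visits a cyclic sequence of $O(n)$ pockets in order can be computed in $O(n^2\log^3n)$ time.*

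*Proof.* Build the wavelets, and let $p_{m+1}$ be the target. For $j=m,\dots,1$, we find a point $p_j\in P_j$ that attains $f_j(p_{j+1})$. If $p_{j+1}\in P_j$, take $p_j=p_{j+1}$.

Otherwise we minimize the convex function $f_{j-1}+d(\cdot,p_{j+1})$ on $c_j$. The distance map of $p_{j+1}$ cuts $c_j$ into $O(n)$ intervals. On each, the second term is a constant plus the Euclidean distance to a point $v$. A binary search, with subgradients supplied by $O(\log n)$ Arrive operations, finds an interval containing a minimizer.

If $v$ is not on the line of $c_j$, Aim finds the minimizer. If it is, the point of the interval nearest to $v$ is a minimizer, since $f_{j-1}$ is 1-Lipschitz.

The path consists of the geodesics joining $s,p_1,\dots,p_{m+1}$. ∎

By Lemma 2, taking $s$ as both source and target solves the fixed problem.

### 6.2 Construction of a route through a chord

Let $F(x)$ be the length of a shortest closed path that starts at $x$ and visits $P_1,\dots,P_k$ in order. This function is convex, and by Lemma 2 its minimum is the floating optimum. Here we minimize $F$ on a given chord $\Sigma$.

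Build $X$ from the period consisting of $P_1,\dots,P_k$ and the two pockets of $\Sigma$. Identify $\Sigma$ with $\Sigma\times\{0\}$. On $\Sigma$, the displacement of $T$ equals $F$. Every curve $\Gamma_p$ meets $\Sigma$, because it passes from one pocket of $\Sigma$ to the other.

We work with $g=T^2$, which shifts by $N=2(k+2)$ copies. This suffices for the following reason. If $p$ is minimal for $g$ and $p'$ is the midpoint of $[p,Tp]$, then convexity of $d$ gives
$$d(p',Tp')\le\tfrac12\,d(p,T^2p)\le\min_x d(x,Tx).$$
So $p'$ lies on an axis of $T$, and that axis meets $\Sigma$ in a minimizer of $F$ on $\Sigma$.

A *candidate* is a pair $(v,i)$ with $0\le i<N$, where $v$ is a polygon vertex, an end of $c_i$, or a crossing of $c_i$ with another cut. There are $O(n^2)$ candidates. We sort those on each $c_i$ along it.

**Lemma 14.** *Some axis of $g$ contains a candidate.*

*Proof.* Call the $g$-translates of candidates *singular*. A non-singular point of $X$ has one of three kinds of neighborhood: a flat disk, a half-disk on a polygon edge, or several half-disks (*pages*) sharing a diameter that lies on a cut (a *spine*).

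Let $x$ be the last minimal point along $\Sigma$, and suppose that its axis $A$ has no singular point. If $A$ touched a polygon edge or ran along a spine, it would continue along it up to a singular point. So $A$ crosses all spines that it meets transversally, including $\Sigma$.

Taking the two pages used by $A$ at each crossing, we obtain a narrow flat strip around $A$ that maps locally isometrically into $X$. The shift $g$ acts on this strip as a translation or as a glide reflection.

If it is a translation, the points of $\Sigma$ just after $x$ are also minimal, contrary to the choice of $x$.

If it is a glide reflection, a point of the strip at offset $\eta$ has displacement $\sqrt{D(x)^2+4\eta^2}$, because segments in the strip are geodesics of $X$. By convexity, $x$ is then the only minimal point of $\Sigma$, and $A$ is the only axis. Since $T$ commutes with $g$, it preserves $A$ and the strip. But then $g=T^2$ preserves both sides of the strip, a contradiction. ∎

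For the analysis, fix an axis $A$ through a candidate $q^*$, and let $x^*\in A\cap\Sigma$. Put $\delta(p)=d(p,A)$. Compare $[p,gp]$ with the period of $A$ that starts at the point nearest to $p$. By convexity, each of $\Gamma_p$ and $A$ lies within distance $\delta(p)$ of the other. Hence
$$|d(q,\Gamma_p)-\delta(q)|\le\delta(p)\qquad\text{for all }q\in X.\tag{1}$$

**Side tests.** By Lemma 3, two calls to Theorem 13 decide whether a point is minimal. We stop as soon as we find a minimal point. If $x\in\Sigma$ is not minimal, then $\Gamma_{\bar x}$ meets $\Sigma$ in a point of smaller displacement. By convexity, $x^*$ lies on the same side of $x$ as that point.

**Estimating distances.** The curve $\Gamma_p$ consists of *legs*, $O(n)$ per period. Each leg is a geodesic $\lambda$ of $P$ in some copy $l$. Define
$$\mu_p(v,i)=\min_{(\lambda,l):\,|l-i|<N}\ \max\Big(\{d(v,\lambda)\}\cup\{d(v,P_h):\min(i,l)<h\le\max(i,l)\}\Big),$$
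where the distances are measured in $P$. Let $M=2N$.

**Lemma 15.** *We have $\mu_p(q)\le d(q,\Gamma_p)\le M\mu_p(q)$. Given $\Gamma_p$ and $\rho$, each of the following takes $O(n^2\log^2n)$ time: evaluating $\mu_p$ at a point, listing the candidates with $\mu_p\le\rho$ (or $\mu_p<\rho$), and computing $\{x\in\Sigma:\mu_p(x,0)\le\rho\}$.*

*Proof.* A path from $(v,i)$ to the leg $(\lambda,l)$ visits all pockets in the maximum, so it is at least as long as that maximum. If $|l-i|\ge N$, shifting the leg by a period toward $i$ does not increase the maximum. This proves the lower bound. For the upper bound, walk from $v$ to each of these pockets and back, and then to $\lambda$.

Build distance maps for the $O(n)$ pockets and legs of one period. A single value of $\mu_p$ is then computed directly.

Now fix $i$. The points of $c_i$ within distance $\rho$ of a given pocket or leg form an interval. By convexity, binary searches find the candidates in this interval in $O(\log^2n)$ time. Scan $l$ away from $i$ in both directions, maintaining the intersection of the pocket intervals, and intersect it with the interval of each leg. The desired candidates are those in the union of the resulting $O(n)$ intervals.

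For $\Sigma$, do the same with exact intervals, each obtained from its map in $O(n)$ time.

For a polygon vertex $v$, compute its distances to all pockets and legs. Link copies $h-1$ and $h$ when $d(v,P_h)\le\rho$. Then $(v,i)$ qualifies exactly when copy $i$ is connected by links to a copy with a leg within distance $\rho$ of $v$. One scan decides this for all $i$. Strict inequalities are handled in the same way. ∎

**Lemma 16.** *Given a non-minimal candidate $p$, we can find either a minimal point or a point $x$ with $\delta(x)\le\delta(p)/(10M^2)$, in $O(n^2\log^4n)$ expected time.*

*Proof.* Write $\delta_0=\delta(p)>0$. This value is unknown to the algorithm, so we first find a set of numbers that contains an estimate of it. Let
$$R=\{4M\mu_p(q): q\text{ a candidate}\}\cup\{4M\mu_{\bar p}(p)\}.$$
We claim that $R$ meets $[\delta_0,8M\delta_0]$.

By (1), $d(q^*,\Gamma_p)\le\delta_0$. If this distance is at least $\delta_0/2$, then $4M\mu_p(q^*)$ is such a value by Lemma 15. Otherwise some point of $[p,gp]$ has $\delta<\delta_0/2$. Since $\delta$ is convex and equals $\delta_0$ at both ends, $\delta(\bar p)\le3\delta_0/4$. Then (1) gives $\delta_0/4\le d(p,\Gamma_{\bar p})\le2\delta_0$, so $4M\mu_{\bar p}(p)$ is such a value.

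Let $I(\rho)$ be the smallest interval containing $\{x\in\Sigma:\mu_p(x,0)\le\rho\}$. These intervals are nonempty and grow with $\rho$. They contain $x^*$ when $\rho\ge\delta_0$. Two side tests decide whether $x^*\in I(\rho)$.

We find the least $\rho\in R$ with $x^*\in I(\rho)$ by randomized binary search. Each step lists, by Lemma 15, the candidates whose values lie strictly between the current bounds, and tests the value of a random one. The single extra value of $R$ is tested separately. The expected number of steps is $O(\log n)$.

By the claim, $\rho\le8M\delta_0$. By Lemma 15 and (1), both ends of $I(\rho)$ satisfy $\delta\le M\rho+\delta_0\le9M^2\delta_0$.

Now bisect $I(\rho)$ with side tests $b=\lceil\log_2(180M^4)\rceil$ times. The first test identifies an end $v$ of $I(\rho)$ with $|vx^*|\ge|I(\rho)|/2$. Let $x$ be the end of the final interval that lies between $x^*$ and $v$. Since $\delta$ is convex and $\delta(x^*)=0$,
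$$\delta(x)\le2^{1-b}\,\delta(v)\le\delta_0/(10M^2).$$
In total we make $O(\log n)$ expected calls to Theorem 13 and Lemma 15. ∎

**Theorem 17.** *A minimizer of $F$ on a given chord can be computed in $O(n^2\log^5n)$ expected time.*

*Proof.* Maintain a set $Q$ of candidates that contains $q^*$. Initially $Q$ contains all candidates. In each round, pick $p\in Q$ uniformly at random, and stop if it is minimal. Otherwise obtain $x$ from Lemma 16, and keep only those $q\in Q$ with
$$\mu_x(q)\le\mu_x(p)/(4M).$$

Write $\delta_0=\delta(p)$. By (1) and Lemma 15, $0.9\,\delta_0/M\le\mu_x(p)\le1.1\,\delta_0$. The candidate $q^*$ is kept, because $\mu_x(q^*)\le\delta(x)\le\delta_0/(10M^2)$. Every $q$ with $\delta(q)\ge\delta_0$ is discarded, because $\mu_x(q)\ge0.9\,\delta_0/M$.

Each round therefore at least halves the expected size of $Q$. A minimal point is found after $O(\log n)$ expected rounds, each of expected cost $O(n^2\log^4n)$. ∎

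### 6.3 Construction of a floating route

Now build $X$ from the period $P_1,\dots,P_k$ and let $g=T$, so that $F(x)=D(x,0)$. Let $Z\subseteq P$ be the convex set of minimizers of $F$.

**Lemma 18.** *The set $Z$ meets a cut. Given a chord $\Sigma$, in $O(n^2\log^5n)$ expected time we can either find a point of $Z$, or certify that $Z$ avoids $\Sigma$ and determine the side on which it lies.*

*Proof.* An axis meets the compact copy $P\times\{0\}$ and eventually leaves it. Its last point $(x,0)$ in that copy has $x\in Z$. If $x$ lay on no cut, a whole neighborhood of $(x,0)$ in $X$ would belong to the copy, which is impossible.

Let $x$ minimize $F$ on $\Sigma$, and test $(x,0)$ with Lemma 3. If it is not minimal, the curve $\Gamma$ of its midpoint meets copy $0$ in a point $z$ with $F(z)<F(x)$. By convexity, the geodesic from $z$ to any point of $Z$ has values below $F(x)$ and so avoids $\Sigma$. Hence $Z$ lies strictly on the side of $z$. ∎

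**Theorem 19.** *A minimizer of $F$ can be computed in $O(n^2\log^6n)$ expected time.*

*Proof.* We query chords with Lemma 18 until a query returns a point of $Z$. Triangulate $P$. A centroid search in the dual tree finds a triangle $\Delta\supseteq Z$ with $O(\log n)$ queries to diagonals.

Consider the lines that support cuts and meet the interior of $\Delta$. In linear time, $\Delta$ can be subdivided into $O(1)$ triangles, each with its interior met by at most half of these lines [6]. Extend each edge of the subdivision that meets the interior of $\Delta$ to a chord, and query it. The answers identify a smaller triangle containing $Z$. We repeat the step with this triangle.

Suppose that no query succeeds. After $O(\log n)$ repetitions, $Z$ lies in a triangle whose interior meets no cut. Each side of this triangle lies on a queried chord or on a polygon edge. Take a point of $Z$ on a cut. It lies on no queried chord, so one of its neighborhoods in $P$ is contained in the triangle. The cut then enters the interior of the triangle, a contradiction. Hence one of the $O(\log n)$ queries succeeds. ∎

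Applying Theorem 13 with this minimizer as both source and target yields the floating route and completes the proof of Theorem 4.

## References

1. G. D. Birkhoff. *Dynamical Systems*. American Mathematical Society, 1927.
2. M. R. Bridson and A. Haefliger. *Metric Spaces of Non-Positive Curvature*. Springer, 1999.
3. A. Brötzner, B. J. Nilsson and C. Schmidt. Multiple watchman routes in staircase polygons. arXiv:2507.01940, 2025.
4. D. Burago, S. Ferleger and A. Kononenko. Uniform estimates on the number of collisions in semi-dispersing billiards. *Ann. of Math.* 147, 1998.
5. S. Carlsson, H. Jonsson and B. J. Nilsson. Finding the shortest watchman route in a simple polygon. *Discrete Comput. Geom.* 22, 1999.
6. B. Chazelle. Cutting hyperplanes for divide-and-conquer. *Discrete Comput. Geom.* 9, 1993.
7. W.-P. Chin and S. Ntafos. Shortest watchman routes in simple polygons. *Discrete Comput. Geom.* 6, 1991.
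8. M. Dror, A. Efrat, A. Lubiw and J. S. B. Mitchell. Touring a sequence of polygons. *STOC*, 2003.
9. A. Dumitrescu and J. S. B. Mitchell. Approximation algorithms for TSP with neighborhoods in the plane. *J. Algorithms* 48, 2003.
10. H. Edelsbrunner, L. J. Guibas and J. Stolfi. Optimal point location in a monotone subdivision. *SIAM J. Comput.* 15, 1986.
11. L. J. Guibas, J. Hershberger, D. Leven, M. Sharir and R. E. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. *Algorithmica* 2, 1987.
12. M. Hammar and B. J. Nilsson. Concerning the time bounds of existing shortest watchman route algorithms. *FCT*, 1997.
13. K. Kalmanson. Edgeconvex circuits and the traveling salesman problem. *Canad. J. Math.* 27, 1975.
14. D. T. Lee and F. P. Preparata. Euclidean shortest paths in the presence of rectilinear barriers. *Networks* 14, 1984.
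15. C.-H. Liu. A nearly optimal algorithm for the geodesic Voronoi diagram of points in a simple polygon. *SoCG*, 2018.
16. N. Megiddo. Applying parallel computation algorithms in the design of serial algorithms. *J. ACM* 30, 1983.
17. X. Tan. Fast computation of shortest watchman routes in simple polygons. *Inform. Process. Lett.* 77, 2001.
18. X. Tan and T. Hirata. Constructing shortest watchman routes by divide-and-conquer. *ISAAC*, 1993.
19. X. Tan, T. Hirata and Y. Inagaki. Corrigendum to "An incremental algorithm for constructing shortest watchman routes". *Internat. J. Comput. Geom. Appl.* 9, 1999.
20. X. Tan and B. Jiang. Efficient algorithms for touring a sequence of convex polygons and related problems. *TAMC*, 2017.
21. G. T. Toussaint. Computing geodesic properties inside a simple polygon. *Revue d'Intelligence Artificielle* 3, 1989.
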